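# Stable invariant subspaces: a solution of the Conway–Hadwin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway and Hadwin asked in 1997 whether every stable invariant subspace of a Hilbert space operator is a strong limit of norm-stable ones. We show that the answer is no, even for a trace-class operator. We then determine the stable and the norm-stable invariant subspaces of every operator in a class containing all compact operators and all injective unilateral weighted shifts. The description gives a positive answer under a multiplicity-one hypothesis. We also answer the three questions of Borichev, Hadwin and Yousefi.

## 1. Introduction

Let $H$ be a separable infinite-dimensional complex Hilbert space. Subspaces are closed, and convergence of subspaces $M$ means convergence of their orthogonal projections $P_M$. On projections the weak and strong operator topologies agree and are metrizable.

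A subspace $M\in\operatorname{Lat}T$ is *stable* if, whenever $\|T_n-T\|\to0$, there are $M_n\in\operatorname{Lat}T_n$ with $M_n\to M$ strongly. It is *norm-stable* if the $M_n$ can always be chosen to converge in norm. These subspaces form the sets $\operatorname{Lat}_sT$ and $\operatorname{Lat}_{ns}T$. The first set is strongly closed and contains the second.

**Problem (Conway–Hadwin [CH]).** Is $\operatorname{Lat}_sT$ always the strong closure of $\operatorname{Lat}_{ns}T$?

### Previous results

- For matrices, the stable subspaces were found by Bart, Gohberg and Kaashoek [BGK] and by Campbell and Daughtry [CD].
- Apostol, Foiaş and Salinas [AFS] determined $\operatorname{Lat}_{ns}$ for normal operators. They showed that it is trivial for biquasitriangular operators with connected spectrum.
- Conway and Hadwin [CH] determined $\operatorname{Lat}_s$ for normal operators and for unweighted shifts of finite multiplicity. In these cases the answer is yes.
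- Borichev, Hadwin and Yousefi [BHY] proved that proper norm-stable subspaces are finite-dimensional when the spectrum and essential spectrum are connected and all indices are $0$ or $1$. For weighted shifts they determined $\operatorname{Lat}_{ns}$ and gave a necessary condition for stability.

The invariant subspace problem was recently solved in the negative [C]. We use the following form of that result; see [B, Corollary 1.1] or [CCFH, Corollary 1.2].

**(Q)** *There is a quasinilpotent operator $Q$ on $H$ with $\operatorname{Lat}Q=\{0,H\}$.*

Together with classical approximation theory, (Q) shows at once that $\operatorname{Lat}_sT$ is trivial when $T$ is a limit of nilpotents. If $T$ has a nonzero index or a disconnected spectrum, however, every nearby operator has nontrivial invariant subspaces, and one must control their position.

### New results

**Theorem A.** *There is a trace-class operator with a one-dimensional stable invariant subspace that is not a strong limit of norm-stable invariant subspaces.*

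To state the classification, put $\Sigma=\sigma_e(T)$. Let $\Omega_+$ and $\Omega_-$ be the sets where $T-\lambda$ is semi-Fredholm of positive and of negative index. A *filled hole* is a component of $\mathbb C\setminus\Sigma$ contained in $\sigma(T)$. Call $T$ *admissible* if

1. every filled hole is simply connected, and
2. for $\lambda\in\Omega_+\cup\Omega_-$, the operator $T-\lambda$ is Fredholm and is either injective or surjective.

Examples include all normal operators, all operators whose spectrum has empty interior, all injective unilateral weighted shifts, and all Toeplitz operators with continuous symbol.

A *normal eigenvalue* is an isolated point $\lambda\in\sigma(T)$ whose Riesz subspace $H_\lambda$ is finite-dimensional. A *flag system* $\mathfrak F$ chooses, for each normal eigenvalue, a complete flag $\mathfrak F_\lambda$ of $T$-invariant subspaces of $H_\lambda$, including $0$ and $H_\lambda$.

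Partition $\sigma(T)$ into finitely many clopen sets $\sigma_i$, with Riesz subspaces $H_i$. Choose invariant subspaces $E_i\subset H_i$, each of one of these types:

- $(+)$ $E_i$ is finite-dimensional and $\sigma(T|E_i)\subset\Omega_+$. This includes $E_i=0$.
- $(-)$ $H_i/E_i$ is finite-dimensional and the operator induced on it has spectrum in $\Omega_-$. This includes $E_i=H_i$.
- $(0)$ $\sigma_i=\{\lambda\}$ for a normal eigenvalue $\lambda$, and $E_i\in\mathfrak F_\lambda$.

Let $\mathcal E(\mathfrak F)$ be the set of all sums $\sum E_i$ obtained in this way, over all partitions.

**Theorem B.** *Let $T$ be admissible. Then*
$$\operatorname{Lat}_{ns}T=\bigcap_{\mathfrak F}\ \overline{\mathcal E(\mathfrak F)}^{\ \mathrm{norm}}.\tag{1}$$
*If moreover all indices of $T$ belong to $\{-1,0,1\}$, then*
$$\operatorname{Lat}_{s}T=\bigcap_{\mathfrak F}\ \overline{\mathcal E(\mathfrak F)}^{\ \mathrm{strong}}.\tag{2}$$

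**Corollary C.** *Let $T$ be admissible with indices in $\{-1,0,1\}$. If all but finitely many normal eigenvalues have one-dimensional eigenspaces, then $\operatorname{Lat}_sT$ is the strong closure of $\operatorname{Lat}_{ns}T$.*

The operator of Theorem A has two-dimensional eigenspaces, so the last hypothesis cannot be dropped. The next theorem answers Questions 1, 2 and 3 of [BHY], in that order.

**Theorem D.**

1. *If every nonzero invariant subspace of $T$ has finite codimension, then $\sigma_e(T)$ is connected.*
2. *There is a weighted shift $T$, bounded below, with a non-stable invariant subspace $M$ such that $\dim(M\ominus TM)=1$.*
3. *Let $T$ be an injective unilateral weighted shift and $r_0=\min\{|z|:z\in\sigma_e(T)\}$. Then $\operatorname{Lat}_sT$ is the strong closure of the set consisting of $0$ and the subspaces $p(T)H$, where $p$ is a polynomial with all its zeros in $|z|<r_0$.*

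Theorems A and D(1), and the inclusions $\supset$ in Theorem B, do not use (Q). Formula (2) itself implies a negative solution of the invariant subspace problem (Section 8), so some such input is unavoidable.

The idea of approximating by quasianalytic shifts comes from [BHY]. The main new step is Proposition 5, which constructs perturbations whose entire lattices are given explicitly in terms of the eigenvectors of $T$ and $T^*$.

We use two standard facts throughout. Riesz idempotents for a fixed contour depend norm-continuously on the operator. Also, if $\mathbb C\setminus\sigma(S)$ is connected, Runge's theorem makes the Riesz idempotents of $S$ limits of polynomials in $S$. Every invariant subspace then *splits* as the sum of its parts in the Riesz subspaces of any finite clopen partition.

## 2. Proof of Theorem A

### The operator

Let $\mathbb H\supset\mathbb C$ be the quaternions. For $n\ge1$ choose a finite $1/n$-net $\mathcal U_n$ in the unit sphere of $\mathbb H$. Let $H$ be the right quaternionic Hilbert space with orthonormal basis
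$$e,\qquad b_n\ \ (n\ge1),\qquad c_{n,u}\ \ (n\ge1,\ u\in\mathcal U_n).$$
We regard $H$ as a complex Hilbert space. A complex subspace is quaternionic exactly when its projection commutes with the antiunitary map $x\mapsto xj$. Hence strong limits of quaternionic subspaces are quaternionic.

Put
$$w_{n,u}=b_n+n^{-1}eu+n^{-2}c_{n,u},$$
and define a quaternion-linear operator by
$$Te=0,\qquad Tb_n=\lambda_nb_n,\qquad Tw_{n,u}=\lambda_{n,u}w_{n,u}.$$
Choose the $\lambda$'s positive, distinct, and so small that $\sum\|Tb_n\|+\sum\|Tc_{n,u}\|<\infty$. Then $T$ is trace class.

With respect to $H=e\mathbb H\oplus(e\mathbb H)^\perp$,
$$T=\begin{pmatrix}0&T'\\0&T''\end{pmatrix},$$
where $T''$ is an orthogonal sum of finite-dimensional diagonalizable blocks with eigenvalues $\lambda_n,\lambda_{n,u}$. So these numbers form the nonzero spectrum of $T$, and their Riesz subspaces are $b_n\mathbb H$ and $w_{n,u}\mathbb H$. The Riesz idempotents $\Pi_\lambda$ are quaternion-linear. Also $\ker T^k=e\mathbb H$ for all $k\ge1$.

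The range of $T$ contains $n(w_{n,u}-b_n)u^{-1}$, which tends to $e$. Its closure therefore contains every basis vector, so $T$ has dense range.

The line $e\mathbb C$ is not quaternionic. It thus suffices to prove the next two assertions.

### The line $e\mathbb C$ is stable

For a unit quaternion $q$ choose $u\in\mathcal U_n$ with $|uq-1|\le1/n$, and put
$$L_{n,q}=b_nq\,\mathbb C+w_{n,u}\mathbb H.$$
This space has the complex basis $n(w_{n,u}-b_n)q,\ w_{n,u},\ w_{n,u}j$. These vectors are within $2/n$ of the orthonormal vectors $e,b_n,b_nj$. Since $b_n\mathbb H\to0$ strongly, we have $L_{n,q}\to e\mathbb C$ strongly, uniformly in $q$.

Let $T_k\to T$ and fix $n$. For large $k$, the two-dimensional Riesz subspace of $T_k$ near $b_n\mathbb H$ contains a unit eigenvector. Every subsequence of these eigenvectors has a further subsequence converging to some $b_nq$. Add the Riesz subspace of $T_k$ near the corresponding $w_{n,u}\mathbb H$. This gives invariant subspaces converging in norm to $L_{n,q}$. Hence, if $d$ is a metric for the strong topology,
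$$\limsup_k d(e\mathbb C,\operatorname{Lat}T_k)\le\sup_q d(e\mathbb C,L_{n,q}).$$
The right side tends to $0$ as $n\to\infty$.

### Every norm-stable subspace $M$ is quaternionic

First, $\Pi_\lambda M$ is $0$ or $H_\lambda$ for each eigenvalue $\lambda\neq0$. Otherwise it is a complex line, and we choose a nonzero nilpotent $N$ on $H_\lambda$ with $\ker N\ne\Pi_\lambda M$. By splitting, every invariant subspace of $T+\varepsilon N\Pi_\lambda$ either contains $\ker N$ or is annihilated by $\Pi_\lambda$. Such subspaces cannot converge to $M$. There are now three cases.

*$M$ has infinite dimension and codimension.* Choose weakly null unit vectors $x_k\in M$ and $y_k\in M^\perp$. Let $R_k$ be the projection onto $\{x_k,y_k\}^\perp$. By compactness, $R_kTR_k\to T$ in norm. Choose $\mu_k\to0$ outside $\sigma(R_kTR_k)$. Define $T_k=R_kTR_k$ on $R_kH$, and
$$T_kx_k=\mu_k(x_k+y_k),\qquad T_ky_k=\mu_ky_k.$$
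Then $T_k\to T$. By splitting, every invariant subspace of $T_k$ contains $y_k$ or is orthogonal to $x_k$. Its norm distance from $M$ is therefore $1$, so this case does not occur.

*$M$ has finite codimension.* Since $T$ has dense range, it induces an invertible operator on $H/M$. Let $\Pi$ be the sum of the $\Pi_\lambda$ over the eigenvalues of that operator. Then $M=(1-\Pi)H+\Pi M$, which is quaternionic.

*$M$ has finite dimension.* Then $M=M_0+\Pi H$, where $M_0\subset e\mathbb H$ and $\Pi$ is a finite sum of $\Pi_\lambda$'s. Suppose that $M_0$ is a complex line. Choose a nilpotent $N$ of norm one on $e\mathbb H$ with $\ker N\perp M_0$, and put
$$T_\varepsilon=\begin{pmatrix}\varepsilon(N-2)&T'\\0&T''\end{pmatrix},\qquad\varepsilon>0 .$$
Let $L_\varepsilon\in\operatorname{Lat}T_\varepsilon$ tend to $M$ in norm, and let $\Pi^\varepsilon\to\Pi$ be the corresponding Riesz idempotents. For small $\varepsilon$ we have $\dim L_\varepsilon>\operatorname{rank}\Pi^\varepsilon$. So $L_\varepsilon\cap\ker\Pi^\varepsilon$ contains a unit eigenvector $z_\varepsilon$ of $T_\varepsilon$, and $\operatorname{dist}(z_\varepsilon,M_0)\to0$.

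But an eigenvector of $T_\varepsilon$ either lies in $\ker N$ or has the form $(a,h)$ with $T''h=\lambda h$, $\lambda>0$, and
$$\|a\|=\|(\lambda+2\varepsilon-\varepsilon N)^{-1}T'h\|\le\lambda^{-1}\|T'h\|\le\|h\|.$$
The last inequality holds because $(\lambda^{-1}T'h,h)$ lies in some $b_n\mathbb H$ or $w_{n,u}\mathbb H$. Thus $\operatorname{dist}(z_\varepsilon,M_0)\ge1/\sqrt2$, a contradiction. So $M_0$ is $0$ or $e\mathbb H$, and $M$ is quaternionic. ∎

## 3. Tools

Besides (Q), we use four classical results.

**(S1)** (Apostol, Herrero, Apostol–Foiaş–Voiculescu; see [H, Chapters 5 and 8].) Let $Q$ be quasinilpotent with no compact power. Suppose that $\sigma(S)$ and $\sigma_e(S)$ are connected and contain $0$, and that all semi-Fredholm indices of $S$ vanish. Then $S$ is a norm limit of operators similar to $Q$.

This applies to the operator in (Q), because polynomially compact operators have nontrivial invariant subspaces.

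**(S2)** (A case of the similarity orbit theorem [AFHV, Chapter 9].) Let $\Delta$ be compact without isolated points. Say that $Z$ has *type $\Delta$* if $\sigma(Z)=\Delta$ and $Z-\lambda$ is not semi-Fredholm for any $\lambda\in\Delta$. Then each operator of type $\Delta$ is a norm limit of operators similar to any other operator of type $\Delta$.

**(V)** (Voiculescu [V].) Let $\pi$ be a unital representation, on a separable space $K$, of a separable unital C\*-algebra $\mathfrak A\subset B(H)$. Suppose that $\pi$ vanishes on the compact operators in $\mathfrak A$. Then there are unitaries $U_n:H\to H\oplus K$ with $U_naU_n^*\to a\oplus\pi(a)$ in norm for all $a\in\mathfrak A$.

**(F)** (See [GL].) The kernels of a holomorphic family of surjective Fredholm operators on a disc have a holomorphic frame $\gamma(z):\mathbb C^\nu\to H$. This frame has a holomorphic left inverse.

Let $\mathcal A$ be the Hilbert space of functions $f=\sum a_nz^n$ with $\sum|a_n|^2e^{2\sqrt n}<\infty$. The next lemma is a version of a theorem of Domar; see [BHY, Appendix]. We include a short proof for this weight.

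**Lemma 1.** *Every nonzero $M_z$-invariant subspace $I\subset\mathcal A$ has finite codimension.*

*Proof.* Let $\mathcal A_k$ be defined by $\sum|a_n|^2\omega_n^2<\infty$, where $\omega_n=e^{\sqrt n}(1+n)^{-k}$. Since $\sup_n\sum_{l\le n}(\omega_n/\omega_l\omega_{n-l})^2<\infty$, Cauchy–Schwarz shows that $\mathcal A_k$ is a Banach algebra. Polynomials are dense and $\omega_n^{1/n}\to1$, so its maximal ideal space is $\overline{\mathbb D}$. Also, $I$ is an ideal of $\mathcal A$.

Let $0\ne f\in I$. Then $|f^{(l)}|\le c^{l+1}(l!)^2$ on $\overline{\mathbb D}$. A boundary zero $a$ of infinite order would give $|f(z)|=O(e^{-c'/|z-a|})$ by Taylor's formula. This contradicts the integrability of $\log|f|$ on the circle. Hence $f=pg$, where $p$ is a polynomial of some degree $k$ and $g$ has no zeros in $\overline{\mathbb D}$.

Since $\sum_{l>n}\omega_l^{-2}=O(\sqrt n\,\omega_n^{-2})$, dividing out one zero in $\overline{\mathbb D}$ takes a function of $\mathcal A_s$ into $\mathcal A_{s+1}$. So $g$ and $1/g$ lie in $\mathcal A_k$. By Leibniz's rule, $(p^{2k+1}/f)^{(k)}$ is a polynomial in $z,1/g,f,\dots,f^{(k)}$, and so lies in $\mathcal A_k$. Therefore $p^{2k+1}/f\in\mathcal A$ and $p^{2k+1}\in I$. Density of the polynomials finishes the proof. ∎

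## 4. The inclusions $\supset$ in Theorem B

Let $T_n\to T$. For each normal eigenvalue $\lambda$ and all large $n$, choose a complete $T_n$-invariant flag in the Riesz subspace of $T_n$ near $H_\lambda$. Along a diagonal subsequence these flags converge in norm to a flag system $\mathfrak F$.

We claim that, along this subsequence, each $E=\sum E_i\in\mathcal E(\mathfrak F)$ is a norm limit of invariant subspaces of $T_n$. Let $\Pi_{i,n}\to\Pi_i$ be the Riesz idempotents for its partition. After conjugating $T_n$ by $\sum_i\Pi_{i,n}\Pi_i$, which tends to $1$, we may assume that $T_n$ leaves every $H_i$ invariant. We can then treat each $i$ separately.

Type $(0)$ is covered by the choice of $\mathfrak F$. For type $(+)$, put $S=T|E_i$. Triangularizing $S$ shows that $X\mapsto TX-XS$ is surjective on $B(E_i,H_i)$, since $T-\lambda$ is surjective for $\lambda\in\sigma(S)$. Kernels of surjections vary continuously. Hence the inclusion $E_i\to H_i$ is a limit of maps $X_n$ with $T_nX_n=X_nS$, and $X_nE_i\to E_i$. Type $(-)$ follows by taking adjoints. This proves the claim.

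If $M$ belongs to the right side of (1) or (2), its distance from $\operatorname{Lat}T_n$ in the relevant metric therefore tends to $0$ along a subsequence. Since the sequence $T_n\to T$ was arbitrary, $M$ is norm-stable or stable, respectively.

## 5. Perturbations with explicit lattices

From now until Section 8, $T$ is admissible.

### Adding auxiliary summands

**Lemma 2.** *Let $M\in\operatorname{Lat}_sT$, let $\Xi\subset H$ be finite, and let $\varepsilon>0$. There is $\delta>0$ such that $\Delta=\{z:\operatorname{dist}(z,\Sigma)\le\delta\}$ has the following property.*

*Let $Z_1,\dots,Z_r$ be any operators of type $\Delta$ on separable spaces $K_1,\dots,K_r$. These spaces have equivalent Hilbert norms such that every operator sufficiently close to the orthogonal sum $T\oplus Z_1\oplus\dots\oplus Z_r$ has an invariant subspace $L$ with*
$$|\langle P_Lx,x'\rangle-\langle P_Mx,x'\rangle|\le\varepsilon\qquad(x,x'\in\Xi).\tag{3}$$
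*If $M\in\operatorname{Lat}_{ns}T$, we may require instead that, for fixed orthogonal projections $P_l$ on $K_l$,*
$$\|P_L-P_M\oplus P_1\oplus\dots\oplus P_r\|\le\varepsilon.\tag{4}$$

*Proof.* Choose $\eta>0$ such that every operator within $\eta$ of $T$ has an invariant subspace approximating $M$ to within $\varepsilon/2$ in the relevant sense. Take $\delta=\eta/2$.

Let $\pi$ be a unital representation of $C^*(1,T,P_M)$ of infinite multiplicity, on a separable space $K$, whose kernel consists exactly of the compact operators in this algebra. Put $R=\pi(T)$.

There are unitaries $U_n:H\to H\oplus K^r$ with
$$U_naU_n^*\to a\oplus\pi(a)^{(r)}\quad(a=T,P_M),\qquad U_nx\to x\oplus0\quad(x\in H).$$
To see this, use (V) to choose $U:H\to H\oplus K^{(\infty)}$ with small intertwining error. Let $V_l$ move the copies of $K$ numbered $l+1,\dots,l+r$ to a new summand $K^r$ and renumber the later copies. Then $(U^*\oplus1)V_lU$ has at most twice the error, and tends strongly to the inclusion of $H$ as $l\to\infty$. A diagonal choice gives the $U_n$.

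Suppose that $\|S-T\oplus R^{(r)}\|<\eta$. Apply the choice of $\eta$ to $U_n^*SU_n$ for large $n$. This gives $L\in\operatorname{Lat}S$ satisfying (3), or (4) with $P_l=\pi(P_M)$.

We have $\sigma(R)=\Sigma$. If $R-\lambda$ is semi-Fredholm, infinite multiplicity makes it one-sided invertible. Then $T-\lambda$ is semi-Fredholm, hence Fredholm by admissibility, and $\lambda\notin\Sigma$. It follows that $\bigoplus_k(R+\mu_k)$ has type $\Delta$ when $(\mu_k)$ is dense in $\delta\overline{\mathbb D}$. This operator is within $\delta$ of $R^{(\infty)}\cong R$.

By (S2) there are invertible maps $\Lambda_l:K_l\to K$ with $\|\Lambda_lZ_l\Lambda_l^{-1}-R\|<\eta$. Give $K_l$ the norm $\|\Lambda_l\,\cdot\,\|$. ∎

### A model for one hole

**Lemma 3.** *Let $G$ be a bounded simply connected domain on which $T-\lambda$ is surjective with kernel of finite dimension $\nu\ge1$. Let $G_0$ be relatively compact in $G$. There are a Jordan domain $D$ with $G_0\subset D\subset\overline D\subset G$, operators $A$ on $F$ and $B$ on $Y$, and bounded maps $C:H\to F$ and $X:Y\to H$, such that:*

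*(a) $\sigma(A),\sigma(B)\subset\overline D$, $TX=XB$, and $X$ is compact and injective.*

*(b) For $t\neq0$, the spectra of $\begin{pmatrix}A&tC\\0&T\end{pmatrix}$ and $\begin{pmatrix}A&tCX\\0&B\end{pmatrix}$ do not meet $D$.*

*(c) Suppose $\nu=1$, and let $H_G$ be the closed span of the spaces $\ker(T-\lambda)$, $\lambda\in G$. Then $XY\subset H_G$. Every proper invariant subspace of $B$ is finite-dimensional. Those of dimension $d$ form a norm-compact set, which contains $\ker(B-\lambda)^d$ for $\lambda\in D$. If $V_d$ is any such subspace for each $d\ge1$, then the spaces $XV_d$ have closed span $H_G$.*

*Proof.* Choose a conformal map $\psi:\rho\mathbb D\to G$, with $\rho>1$, such that $D=\psi(\mathbb D)$ contains $G_0$. By (F) there are holomorphic functions $\gamma=\sum\gamma_nz^n$ and $\ell=\sum\ell_nz^n$ on $\rho\mathbb D$ with
$$\gamma(z)\mathbb C^\nu=\ker(T-\psi(z)),\qquad\ell(z)\gamma(z)=1.$$
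Let $F=\mathcal A^\nu$. Let $Y=(\mathcal A^*)^\nu$ be the Hilbert space of bounded linear maps $\varphi:\mathcal A\to\mathbb C^\nu$. Define
$$Af=\psi f,\qquad(B\varphi)(f)=\varphi(\psi f),\qquad(Ch)(z)=\ell(z)h,\qquad X\varphi=\sum_n\gamma_n\varphi(z^n).$$
The Taylor coefficients of $\psi,\gamma,\ell$ decay exponentially. So these operators are bounded, $X$ is compact, and the rearrangements below are legitimate. By Runge's theorem applied to $\psi$ and $\psi^{-1}$, the operator $B$ has the same invariant subspaces as $B_0:\varphi\mapsto\varphi\circ M_z$.

(a) The spectral inclusions follow from $\sigma(M_z)=\overline{\mathbb D}$. The identity $T\gamma=\psi\gamma$ gives $TX=XB$. Thus $\ker X$ is $B_0$-invariant, and $X\varphi=0$ implies
$$\varphi(z^k)=\sum_l\ell_lXB_0^{k+l}\varphi=0\qquad(k\ge0).$$
So $X$ is injective.

(b) Let $\lambda=\psi(a)$ with $|a|<1$. The operator $A-\lambda$ is injective with range $\{f:f(a)=0\}$. The operator $B-\lambda$ is surjective, and its kernel consists of the maps $f\mapsto f(a)v$, $v\in\mathbb C^\nu$. The operator $X$ sends such a map to $\gamma(a)v$, and $(C\gamma(a)v)(a)=v$. Hence both matrices, minus $\lambda$, are injective. They are Fredholm of index zero, so they are invertible.

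(c) Finite-dimensionality follows from Lemma 1 by taking annihilators. Let $V$ be invariant of dimension $d$. Let $p$ be the characteristic polynomial of $B_0|V$, with zeros $a_1,\dots,a_d\in\overline{\mathbb D}$. Density of the polynomials gives $\dim\ker p(B_0)\le d$. Thus $V=\ker p(B_0)$, which has as a basis the divided differences
$$f\mapsto f[a_1,\dots,a_k],\qquad1\le k\le d.$$
For every $(a_1,\dots,a_d)\in\overline{\mathbb D}^{\,d}$ these functionals are independent and span an invariant subspace. They depend norm-continuously on the tuple. This proves compactness and the assertion about $\ker(B-\lambda)^d$.

Finally, $y(X\varphi)=\varphi(y\circ\gamma)$ for each bounded functional $y$ on $H$. This gives $XY\subset H_G$. If $y$ annihilates every $XV_d$, then $y\circ\gamma$ has at least $d$ zeros in $\overline{\mathbb D}$, with multiplicity, for every $d$. So it vanishes identically, and $y$ annihilates $H_G$. ∎

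### The global construction

Fix $\delta>0$ and a flag system $\mathfrak F$. The set $\Delta=\{z:\operatorname{dist}(z,\Sigma)\le\delta\}$ has finitely many components $\Delta_1,\dots,\Delta_m$, and each meets $\Sigma$.

A filled hole $G$ is bounded and simply connected. Its boundary is therefore connected and lies in one $\Delta_i$. Moreover $G\cap\Delta\subset\Delta_i$, because a point of $\Sigma$ nearest to a point of $G$ lies on $\partial G$. Only finitely many filled holes are not contained in $\Delta$, since each such hole contains a disc of radius $\delta$.

Let $\widehat\Delta_i$ be the union of $\Delta_i$ and the filled holes whose boundaries it contains. These sets are compact and disjoint. They cover $\sigma(T)$ except for a finite set $\sigma_0$ of normal eigenvalues. Write the corresponding Riesz decomposition as
$$H=H_0\dotplus H_1\dotplus\dots\dotplus H_m,\qquad T_i=T|H_i .$$

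Fix $i\ge1$. We omit this subscript when no confusion can arise. Apply Lemma 3 to $T_i$ and to each filled hole $G\subset\widehat\Delta_i$ of positive index not contained in $\Delta$, taking $G_0=G\setminus\Delta$. The resulting domains satisfy $\partial D_G\subset\Delta_i$.

Let $A_+$ on $F_+$ and $B_+$ on $Y_+$ be the direct sums over these holes. Assemble the other maps into $C_+:H_i\to F_+$ and $X_+:Y_+\to H_i$. The kernel of $X_+$ is $B_+$-invariant and splits, so $X_+$ is injective.

For the holes of negative index, do the same with $T_i^*$ and take adjoints. This gives $A_-$ on $F_-$, $B_-$ on $Y_-$, a map $C_-:F_-\to H_i$, and a compact map $X_-:H_i\to Y_-$ with dense range. We have
$$T_iX_+=X_+B_+,\qquad X_-T_i=B_-X_-,\qquad X_-X_+=0.\tag{5}$$
The last identity holds because $X_-X_+$ intertwines operators with disjoint spectra.

Put
$$W_+=\begin{pmatrix}A_+&-C_+X_+\\0&B_+\end{pmatrix},\qquad W_-=\begin{pmatrix}B_-&X_-C_-\\0&A_-\end{pmatrix}.$$
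At a point of $D_G$, the diagonal blocks belonging to the other holes are invertible. Thus Lemma 3(b) gives $\sigma(W_\pm)\subset\bigcup\partial D_G\subset\Delta$.

Let $N$ be multiplication by $z$ on $L^2(\Delta)$, with area measure. The $2m$ operators
$$Z_{i,\pm}=W_{i,\pm}\oplus N\quad\text{on}\quad K_{i,\pm}=F_{i,\pm}\oplus Y_{i,\pm}\oplus L^2(\Delta)$$
have type $\Delta$. Let $Z$ be their direct sum, acting on $K$. Each of the $2m$ copies of $L^2(\Delta)$ contains a copy of $L^2(\Delta_i)$. Let $O_i\subset K$ be the sum of the latter copies, and put $N_i=Z|O_i$.

**Lemma 4.** *For $\lambda_i\in\Sigma\cap\Delta_i$ and $n\ge1$, the operator*
$$\widehat T_n=\begin{pmatrix}A_+&n^{-1}C_+&0\\0&T_i&n^{-1}C_-\\0&0&A_-\end{pmatrix}\oplus N_i\quad\text{on}\quad\widehat H_i=F_+\oplus H_i\oplus F_-\oplus O_i$$
*is a norm limit of operators similar to $\lambda_i+Q$.*

*Proof.* Because of $N_i$, the operator $\widehat T_n-\lambda$ is not semi-Fredholm for $\lambda\in\Delta_i$. Let $\lambda\notin\Delta_i$. If $\lambda$ belongs to one of the domains $D_G$ for this $i$, then $\widehat T_n-\lambda$ is invertible by Lemma 3(b). Otherwise $A_\pm-\lambda$ are invertible. In that case either $T_i-\lambda$ is invertible or $\lambda$ lies in a filled hole of index zero in $\widehat\Delta_i$.

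So $\sigma_e(\widehat T_n)=\Delta_i$ and all indices vanish. The spectrum is the union of $\Delta_i$ and those holes of index zero, which is connected. Apply (S1) to $\widehat T_n-\lambda_i$. ∎

**Proposition 5.** *There are operators $S_n\to T\oplus Z$ on $H\oplus K$ such that every $L\in\operatorname{Lat}S_n$ has the form $E_0+L^1+\dots+L^m$. Here $E_0$ is a sum of members of the flags $\mathfrak F_\lambda$, $\lambda\in\sigma_0$. For each $i$ there are $V_\pm\in\operatorname{Lat}B_\pm$ such that $L^i$ has one of the following two forms.*

*Null form:*
$$L^i=\{nX_+v+v:\ v\in V_+\}+V_- .$$

*Full form:*
$$L^i=\{h+u:\ h\in H_i,\ u\in Y_-,\ u-nX_-h\in V_-\}+V_++F_++F_-+O_i .$$

*Proof.* The space $H\oplus K$ is the direct sum of $H_0$ and the spaces $Y_-\oplus\widehat H_i\oplus Y_+$. On the latter define the invertible operator
$$\Theta_n(u,f,h,g,o,v)=(u+nX_-h,\ f,\ h+nX_+v,\ g,\ o,\ v).$$
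By (5), the operator $\Theta_n(B_-\oplus\widehat T_n\oplus B_+)\Theta_n^{-1}$ sends $(u,f,h,g,o,v)$ to
$$\big(B_-u+X_-C_-g,\ \ A_+f-C_+X_+v+n^{-1}C_+h,\ \ T_ih+n^{-1}C_-g,\ \ A_-g,\ \ N_io,\ \ B_+v\big).$$
It therefore converges in norm to $T_i\oplus W_+\oplus W_-\oplus N_i$.

By Lemma 4, choose $Q_n$ similar to $\lambda_i+Q$ with $\|\Theta_n\|\,\|\Theta_n^{-1}\|\,\|Q_n-\widehat T_n\|\le1/n$. On this summand put
$$S_n=\Theta_n(B_-\oplus Q_n\oplus B_+)\Theta_n^{-1}.$$

For $\lambda\in\sigma_0$, write $T|H_\lambda$ as an upper triangular matrix in a basis adapted to $\mathfrak F_\lambda$. Define $S_n$ there by changing the superdiagonal entries by at most $1/n$ so that none is zero. Its lattice on $H_\lambda$ is then exactly $\mathfrak F_\lambda$.

The spectrum of $S_n$ is a finite disjoint union of closed Jordan domains and points. Its complement is connected, so every invariant subspace splits. Consequently $L^i$ is $\Theta_n(V_-\oplus0\oplus V_+)$ or $\Theta_n(V_-\oplus\widehat H_i\oplus V_+)$. Since $X_-X_+=0$, these are the two stated forms. ∎

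## 6. The inclusion $\subset$ in (2)

For subspaces $L_n\subset H\oplus K$ and $E\subset H$, write $L_n\Rightarrow E$ if both of the following hold:

- every vector of $E$ is a norm limit of vectors of $L_n$;
- every bounded functional annihilating $E\oplus K$ is a norm limit of functionals annihilating $L_n$.

This relation is unaffected by equivalent renorming. It respects finite direct sums and passage to annihilators. When $H\perp K$, it implies $P_{L_n}x\to P_Ex$ for all $x\in H$.

**Lemma 6.** *Suppose that all indices of $T$ lie in $\{-1,0,1\}$. Fix $i$, let $V_n\in\operatorname{Lat}B_+$, and put $\Gamma_n=\{nX_+v+v:v\in V_n\}$. Every subsequence has a further subsequence along which $\Gamma_n\Rightarrow E$, where $E\subset H_i$ is the closure of an increasing union of subspaces of type $(+)$.*

*Proof.* Split $V_n=\bigoplus_GV_{G,n}$ over the finitely many holes used. By Lemma 3(c), after passing to a subsequence each hole is of one of two kinds:

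- *large*: $\dim V_{G,n}\to\infty$, with infinite dimension allowed;
- *small*: $V_{G,n}$ converges in norm to a finite-dimensional invariant subspace $V_G$.

Let $H_\infty$ be the closed span of the $H_G$ for large $G$, and put
$$E=H_\infty+\sum_{G\text{ small}}X_+V_G.$$
By Lemma 3(c), applied to the increasing spaces $\ker(B_G-\lambda)^d$, the space $E$ has the asserted form.

If $v_n\in V_n$ and $v_n\to v$, then $X_+v$ is the limit of $X_+v_n+v_n/n\in\Gamma_n$. For large $G$ and each $d$, the space $V_{G,n}$ eventually contains a $d$-dimensional invariant subspace. Along a diagonal subsequence these converge in norm for every $d$. Lemma 3(c) now shows that every vector of $H_G$ is a limit of vectors of $\Gamma_n$. Hence so is every vector of $E$.

For the second condition, let $G$ be small and $\lambda\in G$. The operator $(T-\lambda)|H_\infty$ has closed range, being a restriction of a Fredholm operator. Its range is dense in $H_\infty$, which is spanned by eigenvectors with eigenvalues outside $G$. So it is surjective, and constancy of the index shows that its kernel has constant dimension on $G$. That dimension is $1$ or $0$. Thus either $H_G\subset H_\infty$, or $H_\infty$ contains no eigenvector with eigenvalue in $G$.

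Let $J_n$ and $J$ be the sums of the $X_+V_{G,n}$ and of the $X_+V_G$ over the small holes satisfying the second alternative. Since $X_+$ is injective, $J_n\to J$ in norm. Also $J\cap H_\infty=0$, since otherwise this finite-dimensional invariant subspace would contain an excluded eigenvector. Hence $H_\infty+J_n\to H_\infty+J=E$ in norm. As $\Gamma_n\subset(H_\infty+J_n)\oplus Y_+$, the second condition follows. ∎

Now let $M\in\operatorname{Lat}_sT$. Fix $\mathfrak F$, a finite set $\Xi\subset H$ and $\varepsilon>0$. Take $\delta$ from Lemma 2 and carry out the construction of Section 5. After renorming the spaces $K_{i,\pm}$, we obtain $L_n\in\operatorname{Lat}S_n$ satisfying (3) for all large $n$. Pass to a subsequence on which $E_0$ and the form of each $L_n^i$ are constant.

If $i$ has the null form, Lemma 6 gives $L_n^i\Rightarrow E_i$ along a further subsequence, where $E_i$ is an increasing limit of subspaces of type $(+)$.

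If $i$ has the full form, the orthogonal complement of the first summand of $L^i_n$ in $H_i\oplus Y_-$, for the original norms, is
$$\{-nX_-^*w+w:\ w\in V_-^\perp\}.$$
Apply Lemma 6 to the construction for $T_i^*$; the sign is immaterial. It gives $L_n^i\Rightarrow E_i$, where $E_i$ is a decreasing limit of subspaces of type $(-)$.

Thus $L_n\Rightarrow E=\sum_{i\ge0}E_i$, and $E$ lies in the strong closure of $\mathcal E(\mathfrak F)$. Passing to the limit in (3) gives
$$|\langle(P_E-P_M)x,x'\rangle|\le\varepsilon\qquad(x,x'\in\Xi).$$
Since $\Xi$, $\varepsilon$ and $\mathfrak F$ were arbitrary, (2) follows. ∎

## 7. The inclusion $\subset$ in (1)

Let $M\in\operatorname{Lat}_{ns}T$, and fix $\mathfrak F$ and $0<\varepsilon\le1/4$. As before, we obtain $L_n\in\operatorname{Lat}S_n$, now satisfying (4). Pass to a subsequence on which the set $I$ of indices with the full form is constant. Put
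$$K'=\bigoplus_{i\notin I}K_{i,+},\qquad K''=\bigoplus_{i\in I}K_{i,-}.$$
By Proposition 5, $L_n$ is the orthogonal sum of a subspace of $H\oplus K'\oplus K''$ and a subspace of the remaining $K_{i,\pm}$. Discard the latter and keep the name $L_n$. Then, for fixed projections $P'$ and $P''$,
$$\|P_{L_n}-P_M\oplus P'\oplus P''\|\le\varepsilon .\tag{6}$$
Write vectors as $h+a+b$ according to this decomposition. Define
$$J'=K'\cap\sum_{i\in I}O_i,\qquad J''=K''\cap\sum_{i\in I}(O_i+F_{i,-}+Y_{i,-}).$$
We have $J'\subset L_n$, and the $K''$-component of every vector of $L_n$ lies in $J''$.

**Step 1.** *If $\xi=h+a+b\in L_n$, then $\operatorname{dist}(a,J')\le2\varepsilon\|\xi\|$.*

Consider any bounded sequence $\xi_n\in L_n$. For $i\notin I$, its components $v_n\in Y_{i,+}$ are bounded, and so are its components $nX_+v_n\in H_i$. Since $X_+$ is injective, $v_n\to0$ weakly. Thus all weak cluster points of the $K'$-components of $\xi_n$ lie in $J'$.

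Apply this to $\xi_n=P_{L_n}a'$, where $a'\in P'K'$. By (6) we obtain $\operatorname{dist}(a',J')\le\varepsilon\|a'\|$. For the given $\xi$, (6) also gives $\|a-P'a\|\le\varepsilon\|\xi\|$. Taking $a'=P'a$ proves the assertion.

**Step 2.** *Every $b\in J''$ is the last component of some $h+a+b\in L_n$ with $\|h\|\le\|b\|$.*

For $i\in I$ and $h\in H_i$ we have $h/n+X_-h\in L_n$. Since $X_-$ has dense range, $\operatorname{dist}(b,L_n)\to0$ for every $b\in J''$. By (6), $\|b-P''b\|\le\varepsilon\|b\|$. Applying (6) again gives
$$\|b-P_{L_n}b\|\le2\varepsilon\|b\|\le\tfrac12\|b\|\qquad\text{for every }n.$$
So the $H$-component of $P_{L_n}b$ has norm at most $\|b\|/2$. The error in its last component belongs to $J''$ and also has norm at most $\|b\|/2$. Repeat with this error and sum the geometric series.

**Step 3.** Fix one $n$, and let
$$E=\{h\in H:\ h+a\in L_n\text{ for some }a\in K'\}.$$
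By Proposition 5,
$$E=E_0+\sum_{i\notin I}X_{i,+}V_{i,+}+\sum_{i\in I}X_{i,-}^{-1}(V_{i,-}).$$
For $h\in E$ we may choose $a\perp J'$, because $J'\subset L_n$. Step 1 then gives $\|h+a\|\le2\|h\|$. It follows that $E$ is closed and, by (6), that $\operatorname{dist}(h,M)\le2\varepsilon\|h\|$.

Conversely, a unit vector $x\in M$ is within $\varepsilon$ of some $h+a+b\in L_n$. Subtract the vector supplied by Step 2 for this $b$. We obtain $\operatorname{dist}(x,E)\le2\varepsilon$. Therefore $\|P_E-P_M\|\le2\varepsilon$.

It remains to check that $E\in\mathcal E(\mathfrak F)$. For $i\notin I$, the space $X_+V_+=E\cap H_i$ is closed and is the range of a compact operator. So it is finite-dimensional. Since $X_+$ is injective and $\sigma(B_+)\subset\Omega_+$, it has type $(+)$.

For $i\in I$, Step 2 shows that the compact map $H_i\to Y_-/V_-$ induced by $X_-$ is surjective. Thus $H_i/X_-^{-1}(V_-)\cong Y_-/V_-$ is finite-dimensional. By (5) and $\sigma(B_-)\subset\Omega_-$, this component has type $(-)$.

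Since $\varepsilon$ and $\mathfrak F$ were arbitrary, Theorem B is proved. ∎

## 8. Consequences

### Proof of Corollary C

If the eigenspace of a normal eigenvalue is one-dimensional, its invariant flag is unique. Call the finitely many other normal eigenvalues exceptional.

Let $M\in\operatorname{Lat}_sT$ and fix $\mathfrak F$. By (2) there are $E_n\in\mathcal E(\mathfrak F)$ tending strongly to $M$. For each normal eigenvalue, $\Pi_\lambda E_n$ is contained in $E_n$ and belongs to the finite set $\mathfrak F_\lambda$. Along a subsequence it is constant for each exceptional $\lambda$, and then it equals $\Pi_\lambda M$.

Since $\mathfrak F$ was arbitrary, $\Pi_\lambda M$ belongs to every complete invariant flag of $H_\lambda$. The $E_n$ in our subsequence therefore lie in $\mathcal E(\mathfrak F')$ for every $\mathfrak F'$. They are norm-stable by Section 4. ∎

### Proof of Theorem D

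**(3)** The operator $T$ has no eigenvalues. Its spectrum is a closed disc, and its approximate point spectrum is a closed annulus with the same outer boundary; either may be degenerate [Sh]. That annulus is therefore $\sigma_e(T)$, and $T-\lambda$ is not semi-Fredholm there. For $|\lambda|<r_0$ the index is $-1$. So $T$ is admissible and (2) applies.

An invariant subspace of type $(-)$ and codimension $d$ contains $p(T)H$, where $p$ is the characteristic polynomial of the quotient operator. Since $p(T)H$ also has codimension $d$, the two are equal. Conversely, each $p(T)H$ in the statement has type $(-)$. The only subspace of type $(+)$ is $0$.

**(2)** Let the $n$th weight be $1$ if $k^3\le n<k^3+k$ for some $k\ge1$, and $2$ otherwise. Then $T$ is bounded below by $1$, and the long blocks of ones give $r_0=1$. The geometric means of the first $n$ weights tend to $2$. Thus $T$ is multiplication by $z$ on a space of holomorphic functions on $|z|<2$, in which norm convergence implies locally uniform convergence.

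The subspace $M=\{f:f(3/2)=0\}$ has codimension one. Hence $T|M$ has index $-1$, and $\dim(M\ominus TM)=1$. Suppose that $M$ is stable. By part (3), $p_n(T)H\to M$ strongly for polynomials $p_n$ with all zeros in $\mathbb D$. Then $z-3/2$ is a uniform limit on $\overline{\mathbb D}$ of multiples of $p_n$. This forces $p_n$ to be constant for large $n$, and so $M=H$, a contradiction.

**(1)** The operator $T$ has no eigenvalues. Its spectrum is connected, since otherwise one of two complementary Riesz subspaces would violate the hypothesis.

Suppose that $\sigma_e(T)$ is disconnected. Choose a polygonal Jordan curve $\Gamma$ in its complement, with points of $\sigma_e(T)$ on both sides. The curve meets $\sigma(T)$ at some $\lambda_0$. Choose $f\notin(T-\lambda_0)H$. The maps
$$\Phi_\lambda:H\oplus\mathbb C\to H,\qquad\Phi_\lambda(h,t)=(T-\lambda)h+tf,$$
form a holomorphic Fredholm family on the component of $\mathbb C\setminus\sigma_e(T)$ containing $\Gamma$. The family is injective at $\lambda_0$, hence off a discrete set. After moving $\Gamma$ slightly, it is uniformly bounded below on $\Gamma$.

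For a polynomial $g$, put $g_\lambda(z)=(g(z)-g(\lambda))/(z-\lambda)$. Then $\Phi_\lambda(g_\lambda(T)f,g(\lambda))=g(T)f$, so
$$\|g_\lambda(T)f\|\le c\,\|g(T)f\|\qquad(\lambda\in\Gamma),$$
with $c$ independent of $g$. The vector on the left is a polynomial in $\lambda$. By the maximum principle, the inequality also holds at a point $\mu\in\sigma_e(T)$ inside $\Gamma$.

Taking $g=(z-\mu)p$ shows that $T-\mu$ is bounded below on the cyclic subspace $L$ generated by $f$. So $(T-\mu)L$ is closed and has codimension at most one in $L$. By hypothesis $L$ has finite codimension. Hence $T-\mu$ is Fredholm, a contradiction. ∎

### Why a counterexample to the invariant subspace problem is needed

A connection with that problem was pointed out in [CH]. For the Volterra operator $V$, formula (2) gives $\operatorname{Lat}_sV=\{0,H\}$. The Aronszajn–Smith argument shows that this would fail if every operator had a nontrivial invariant subspace.

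Indeed, make that assumption and let $T_n\to V$. Put $\tau(A)=\sum_{k\ge1}2^{-k}\langle Ae_k,e_k\rangle$ for an orthonormal basis $(e_k)$. A maximal chain in $\operatorname{Lat}T_n$ contains projections $P_n\le P_n'$ with
$$\operatorname{rank}(P_n'-P_n)\le1,\qquad\tau(P_n)\le\tfrac12\le\tau(P_n').$$
Take weak limits $A,A'$ along a subsequence. Compactness of $V$ gives $(1-A)VA=0$, so $L=\overline{AH}$ is $V$-invariant and $A=1$ on $VL$. The invariant subspaces of $V$ are the spaces $L^2[t,1]$, so $\overline{VL}=L$ and $A=P_L$. The same applies to $A'$. The rank condition then gives $A=A'$. Hence the unique $L\in\operatorname{Lat}V$ with $\tau(P_L)=1/2$ would be stable.

### What remains open

We do not know whether (2) holds for admissible operators with an index of modulus at least two. Operators that are not admissible, including those with infinite indices or multiply connected filled holes, are not classified here.

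## References

[AFHV] C. Apostol, L. Fialkow, D. Herrero, D. Voiculescu, *Approximation of Hilbert Space Operators II*, Pitman, 1984.

[AFS] C. Apostol, C. Foiaş, N. Salinas, On stable invariant subspaces, *Integral Equations Operator Theory* 8 (1985), 721–750.

[B] C. Badea, Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces, arXiv:2612.11974.

[BGK] H. Bart, I. Gohberg, M. A. Kaashoek, Stable factorizations of monic matrix polynomials and stable invariant subspaces, *Integral Equations Operator Theory* 1 (1978), 496–517.

[BHY] A. Borichev, D. Hadwin, H. Yousefi, Stable and norm-stable invariant subspaces, *J. Operator Theory* 69 (2013), 3–16. Questions are numbered as in arXiv:1001.1018.

[C] Claude (Anthropic), A counterexample to the invariant subspace problem on $\ell^2$, preprint, Hexagon 2612.00240v1, 2026.

[CCFH] B. Chen, G. Cheng, X. Fang, S. Hou, A construction of Bergman invariant subspaces with infinite-dimensional gaps, arXiv:2612.05976.

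[CD] S. Campbell, J. Daughtry, The stable solutions of quadratic matrix equations, *Proc. Amer. Math. Soc.* 74 (1979), 19–23.

[CH] J. B. Conway, D. Hadwin, Stable invariant subspaces for operators on Hilbert space, *Ann. Polon. Math.* 66 (1997), 49–61.

[GL] I. Gohberg, J. Leiterer, *Holomorphic Operator Functions of One Variable and Applications*, Birkhäuser, 2009.

[H] D. A. Herrero, *Approximation of Hilbert Space Operators I*, 2nd ed., Longman, 1989.

[Sh] A. L. Shields, Weighted shift operators and analytic function theory, in *Topics in Operator Theory*, Math. Surveys 13, Amer. Math. Soc., 1974, 49–128.

[V] D. Voiculescu, A non-commutative Weyl–von Neumann theorem, *Rev. Roumaine Math. Pures Appl.* 21 (1976), 97–113.
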